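# ADAPTIVE CONFIDENCE SETS BY PROJECTION ON A LINE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Robins and van der Vaart on honest confidence sets with an arbitrary center and an adaptive diameter. The data are projected on the line that joins the center to the truncated parameter. This gives a deterministic bound on the error in estimating the distance between these two points, in which the distance itself does not occur. Coverage and diameter are the two sides of this bound. The result holds for finite samples in sequence models, density estimation and regression with random design.

**1. Introduction.** Let the law $P_\theta$ of an observation, indexed by a sample size $n$, depend on a parameter $\theta$ in a known set $\Theta\subset\ell_2$, which may vary with $n$. Confidence sets $\hat C_n$ are called honest at level $1-\alpha$ if

$$(1.1)\qquad \liminf_{n\to\infty}\,\inf_{\theta\in\Theta}P_\theta(\theta\in\hat C_n)\ge 1-\alpha .$$

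How small such sets can be was studied in Gaussian models by Li [12], Hoffmann and Lepski [8], Juditsky and Lambert-Lacroix [10], Baraud [2] and Cai and Low [5]. Robins and van der Vaart [14] gave an answer that also covers density estimation and random regression. Identify $\mathbb R^k$ with the sequences that vanish after coordinate $k$, let $\Pi_k$ be the projection on this subspace, and put

$$B_k=\sup_{\theta\in\Theta}\|\theta-\Pi_k\theta\|.$$

The main result of [14], which is their Proposition 2.1 combined with their Theorems 3.1, 3.3, 4.1 and 5.1, is the following. In each of Examples 1.1–1.3 below, let $\hat\theta$ be any $\Theta$-valued estimator that is independent of the observation, and let $k=k_n\to\infty$. Then there are honest confidence sets centered at $\hat\theta$ such that, for all $M_n\to\infty$,

$$(1.2)\qquad \sup_{\theta\in\Theta}P_\theta\Big(\operatorname{diam}(\hat C_n)\ge M_n\Big[\frac{\sigma k^{1/4}}{\sqrt n}+B_k+\|\theta-\hat\theta\|\Big]\Big)\to0 .$$

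Here $\sigma$ is the noise level of the model. Our purpose is to give a simpler proof, which also yields slightly more:

(i) Coverage and diameter are controlled for every $n\ge2$ and every cut-off $k$.

(ii) The set is a ball in $\Theta$ with an explicit radius, and $\|\theta-\hat\theta\|$ enters the bound on this radius with coefficient 1.

(iii) The center need not belong to $\Theta$.

The earlier proofs known to us start from an unbiased estimator of a squared distance $d^2$ and show that its variance is of order at most $\sigma^4k/n^2+\sigma^2d^2/n$. Since this involves the unknown $d$, a further argument must extract $d$ from the resulting inequality. In [14] the estimators for density estimation and regression are $U$-statistics, their variances come from Hoeffding decompositions, and the region is defined implicitly by Studentizing at every candidate parameter. Bull and Nickl [4] and Nickl and Szabó [13] also work with estimators of the squared distance. Closest to the present paper is the work of Aronow and Lopatto [1] on the harder problem of binary regression with an unknown design. They replace the $U$-statistic by the inner product of two independent residual vectors. They then compute its mean, bound its variance as above, and convert the result into upper and lower bounds with different multiplicative constants.

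We use an inner product too, but compute neither its mean nor its variance. The difference between the parameter and the center occupies a single direction. Along this direction the problem is one-dimensional, and orthogonal to it there is only noise. Separating the two parts *before* taking expectations removes $d$ from the error bound (Lemma 2.1). No Studentization, Hoeffding decomposition or limit theorem is needed, and no inequality has to be solved for $d$.

Several ingredients are borrowed. Sample splitting and truncation at $k$ are as in [14], and the link between confidence balls and loss estimation is discussed in [10]. Inner products across two subsamples appear in [1] and in Kim and Ramdas [11]. Square roots of quadratic statistics are used to estimate norms by Collier, Comminges and Tsybakov [7] and, with two subsamples, by Cleanthous, Georgiadis and Lepski [6]. Splitting off the direction of the mean is the classical way to reduce a noncentral chi-square variable. Our contribution is to use this splitting as a deterministic inequality, which serves all the models at once.

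Section 2 contains the general argument, and Sections 3 and 4 apply it to the examples. This completes the proof of (1.1)–(1.2). The remaining two sections are complements. Because the constants in our balls are conservative, Section 5 also derives the results quoted above for the original regions of [14], with the original critical values. Section 6 shows that the rates cannot be improved in the white noise model. We do not reprove Theorems 3.2 and 3.4 of [14], which justify normal critical values under additional conditions.

The models are as follows. In each of them $\sigma>0$ is known.

EXAMPLE 1.1 (Sequence models). We observe $X_i=\theta_i+\sigma\varepsilon_i/\sqrt n$, for i.i.d. errors with mean 0, variance 1 and $\kappa=\operatorname{var}(\varepsilon_1^2)<\infty$. In the infinite model $i$ ranges over $\mathbb N$. In the finite model $i\le n$, $\Theta\subset\mathbb R^n$ and $k\le n$.

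EXAMPLE 1.2 (Density estimation). The variables $X_1,\dots,X_n$ are i.i.d. with $\mu$-density $f=\sum_i\theta_ie_i$, for an orthonormal basis $(e_i)$ of $L_2(\mu)$. All densities in the model satisfy $f\le\sigma^2$.

EXAMPLE 1.3 (Random regression). The pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d., the law $P_X$ of $X_1$ is known, and $\mathrm E(Y_1\mid X_1)=f(X_1)$ with $f=\sum_i\theta_ie_i$, for an orthonormal basis $(e_i)$ of $L_2(P_X)$. Throughout the model $\mathrm E(Y_1^2\mid X_1)\le\sigma^2$. This holds if $f$ and the conditional variance are uniformly bounded, as in [14].

In the last two examples an independent center is obtained by setting aside part of the sample. With normal errors in Example 1.1 one can use the device of [14]: if $G$ is an auxiliary standard normal sequence, then $X+\sigma G/\sqrt n$ and $X-\sigma G/\sqrt n$ are independent and follow the same model with $\sigma^2$ doubled.

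**2. Construction of confidence regions.** We condition on $\hat\theta$ and treat it as a fixed point of $\ell_2$. The probability bounds below do not depend on this point, so they also hold unconditionally. The quantity to be estimated is $d=\|\Pi_k\theta-\hat\theta\|$, which differs from $\|\theta-\hat\theta\|$ by at most $B_k$. We look for a statistic $\hat r\ge0$ and a known constant $\rho>0$ such that

$$(2.1)\qquad \mathrm E_\theta(\hat r-d)^2\le\rho^2\qquad\text{for all }\theta\in\Theta .$$

PROPOSITION 2.1. *If* (2.1) *holds, then the ball*

$$\hat C_n=\{t\in\Theta:\|t-\hat\theta\|\le\hat r+B_k+\rho/\sqrt\alpha\}$$

*satisfies $P_\theta(\theta\in\hat C_n)\ge1-\alpha$ for every $\theta\in\Theta$. For every $M>0$, with $P_\theta$-probability at least $1-M^{-2}$ its radius is at most*

$$\|\theta-\hat\theta\|+2B_k+(M+\alpha^{-1/2})\rho .$$

PROOF. The ball contains $\theta$ if $d-\hat r\le\rho/\sqrt\alpha$, and the bound on the radius holds if $\hat r-d\le M\rho$. Apply Chebyshev's inequality. □

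Taking $M=\sqrt{M_n}$, we see that (1.1)–(1.2) follow once (2.1) holds with $\rho$ at most a constant times $\sigma k^{1/4}/\sqrt n$. In every model we use a statistic of the form

$$(2.2)\qquad \hat r=\big|\langle U-\hat\theta,V-\hat\theta\rangle-c\big|^{1/2},$$

where $U$ and $V$ are estimators of $\Pi_k\theta$ and $c$ is a constant. For the analysis, choose a unit vector $u$ with $\Pi_k\theta-\hat\theta=du$, and split the two errors as

$$U-\Pi_k\theta=au+\xi,\qquad V-\Pi_k\theta=bu+\eta,\qquad \xi,\eta\perp u .$$

LEMMA 2.1. *For all $U,V\in\ell_2$ and $c\in\mathbb R$,*

$$|\hat r-d|\le\max(|a|,|b|)+|\langle\xi,\eta\rangle-c|^{1/2}.$$

PROOF. By orthogonality,

$$\hat r=\big|(d+a)(d+b)+\langle\xi,\eta\rangle-c\big|^{1/2}.$$

Since $x\mapsto|x|^{1/2}$ is subadditive, $\hat r$ is within $|\langle\xi,\eta\rangle-c|^{1/2}$ of the geometric mean of $|d+a|$ and $|d+b|$. This mean lies between these two numbers, and both are within $\max(|a|,|b|)$ of $d$. □

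It is therefore enough to have two independent estimators that perform well in each fixed direction. They need not be unbiased.

THEOREM 2.1. *Let $U$ and $V$ be independent, take values in $\mathbb R^k$, and satisfy, for all $\theta\in\Theta$ and $v\in\ell_2$,*

$$(2.3)\qquad \mathrm E_\theta\langle U-\Pi_k\theta,v\rangle^2\le s^2\|v\|^2,\qquad \mathrm E_\theta\langle V-\Pi_k\theta,v\rangle^2\le s^2\|v\|^2 .$$

*Then the statistic* (2.2) *with $c=0$ satisfies* (2.1) *with $\rho=(\sqrt2+k^{1/4})s$.*

PROOF. Taking $v=u$ gives $\mathrm E_\theta(a^2+b^2)\le2s^2$. Next apply (2.3) to $U$ with $v=\eta$, conditionally on $V$, and then to $V$ with the first $k$ coordinate vectors:

$$\mathrm E_\theta\langle\xi,\eta\rangle^2=\mathrm E_\theta\langle U-\Pi_k\theta,\eta\rangle^2\le s^2\,\mathrm E_\theta\|\eta\|^2\le s^2\,\mathrm E_\theta\|V-\Pi_k\theta\|^2\le ks^4 .$$

Hence $\mathrm E_\theta|\langle\xi,\eta\rangle|\le\sqrt k\,s^2$. The two terms in Lemma 2.1 thus have $L_2(P_\theta)$-norms at most $\sqrt2\,s$ and $k^{1/4}s$. □

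With $\rho$ of order $k^{1/4}/\sqrt n$, the cut-off is chosen as in [14].

EXAMPLE 2.1 (Unrestricted mean). For $\Theta=\mathbb R^n$ take $k=n$, so that $B_k=0$. The radius is at most $\|\theta-\hat\theta\|+O_P(n^{-1/4})$, uniformly in $\theta$.

EXAMPLE 2.2 (Sobolev ellipsoids). Let $\Theta\subset S(\beta,L)=\{\theta:\sum_i i^{2\beta}\theta_i^2\le L^2\}$, so that $B_k\le Lk^{-\beta}$. Take $k=\lceil n^{2/(4\beta+1)}\rceil$, or the minimum of this and $n$ in the finite sequence model. The radius is at most $\|\theta-\hat\theta\|+O_P(n^{-2\beta/(4\beta+1)})$, uniformly over $\Theta$. On every submodel $\Theta\cap S(\beta_1,L_1)$ where $\hat\theta$ has the rate $n^{-\beta_1/(2\beta_1+1)}$, the diameter is therefore of order at most

$$(2.4)\qquad n^{-\beta_1/(2\beta_1+1)}\vee n^{-2\beta/(4\beta+1)} .$$

The construction does not involve $\beta_1$ or $L_1$. With an adaptive center (see, e.g., [3]), a single confidence set attains (2.4) for all $\beta_1\ge\beta$.

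**3. Sequence models.** In Example 1.1 the expected squared length of the noise is known. We can then subtract it and use the same estimator twice.

THEOREM 3.1. *In Example* 1.1, *the statistic* (2.2) *with $U=V=(X_1,\dots,X_k)$ and $c=k\sigma^2/n$ satisfies* (2.1) *with $\rho=(2+(\kappa k)^{1/4})\sigma/\sqrt n$.*

PROOF. Here $a=b$ and $\langle\xi,\eta\rangle=\|U-\Pi_k\theta\|^2-a^2$. By Lemma 2.1,

$$|\hat r-d|\le2|a|+\frac{\sigma}{\sqrt n}\Big|\sum_{i=1}^k(\varepsilon_i^2-1)\Big|^{1/2}.$$

We have $\mathrm E_\theta a^2\le\sigma^2/n$, and the sum has second moment $\kappa k$. Take $L_2$-norms. □

Replacing $\sigma^2$ by an estimator $\hat\sigma^2$ changes $\hat r$ by at most $(k|\hat\sigma^2-\sigma^2|/n)^{1/2}$. If $\sqrt k(\hat\sigma^2/\sigma^2-1)\to0$ in probability, uniformly over $\Theta$, then both $\hat r$ and $\rho$ change by $o_P(\rho)$, and (1.1)–(1.2) remain valid.

**4. Density estimation and random regression.** We treat the two models together by setting $Y_j=1$ in Example 1.2. The vectors

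$$Z_j=Y_j\big(e_1(X_j),\dots,e_k(X_j)\big)$$

are i.i.d. with mean $\Pi_k\theta$. Let $U$ be the average of the first $\lfloor n/2\rfloor$ of them and $V$ the average of the others.

THEOREM 4.1. *In Examples* 1.2 *and* 1.3, *for $n\ge2$, the statistic* (2.2) *with $c=0$ satisfies* (2.1) *with $\rho=5\sigma k^{1/4}/\sqrt n$.*

PROOF. Given $v\in\ell_2$, put $g=\sum_{i\le k}v_ie_i$. Then

$$(4.1)\qquad \operatorname{var}_\theta\langle Z_1,v\rangle\le\mathrm E_\theta Y_1^2g(X_1)^2\le\sigma^2\|v\|^2,$$

because the middle term is at most $\sigma^2\int g^2\,d\mu$ in Example 1.2 and at most $\sigma^2\int g^2\,dP_X$ in Example 1.3. Each half of the sample has at least $n/3$ elements, so (2.3) holds with $s^2=3\sigma^2/n$. Apply Theorem 2.1 and note that $\sqrt3(\sqrt2+1)<5$. □

This finishes the proof of (1.1)–(1.2), and of (i)–(iii), in all the models.

**5. Studentized regions.** We now turn to the particular regions of [14]. For a center $\hat\theta\in\Theta$, a statistic $R$, scales $\tau_t\ge0$ and a critical value $z$, these are

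$$\tilde C_n=\big\{t\in\Theta:\|t-\hat\theta\|\le\sqrt{(R+z\tau_t)_+}+2B_k\big\}.$$

The scales are given by

$$(5.1)\qquad \tau_t^2=\frac{2k\sigma^4}{N}+\frac{4\sigma^2}{n}\|\Pi_k(t-\hat\theta)\|^2,$$

with $N=n^2$ or $N=n(n-1)$. In this section $\sigma$ may depend on the parameter, subject to a uniform bound $\bar\sigma$. With $\gamma=2\bar\sigma k^{1/4}/\sqrt n$ we then have

$$(5.2)\qquad \tau_t\le\gamma(\gamma+\|t-\hat\theta\|),\qquad t\in\Theta .$$

For the true parameter $\theta$, put $\delta=\Pi_k(\theta-\hat\theta)$ and write $R=\|\delta\|^2+T\tau_\theta$.

PROPOSITION 5.1. *Let $\theta,\hat\theta\in\Theta$ and assume* (5.2). *Then $\theta\in\tilde C_n$ whenever $T\ge-z$, and every $t\in\tilde C_n$ satisfies*

$$\|t-\hat\theta\|\le3\|\theta-\hat\theta\|+4B_k+(|T|+|z|+2)\gamma .$$

PROOF. The first claim follows from $\|\theta-\hat\theta\|\le\|\delta\|+2B_k$. For the second, put $x=\|t-\hat\theta\|$ and $D=\|\theta-\hat\theta\|$. Then

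$$x\le D+\sqrt{|T|\gamma(\gamma+D)}+\sqrt{|z|\gamma(\gamma+x)}+2B_k\le\tfrac12\big[3D+x+(|T|+|z|+2)\gamma\big]+2B_k ,$$

by the inequality between geometric and arithmetic means. Subtract $x/2$. □

Thus $\tilde C_n$ is honest if $\limsup_n\sup_\theta P_\theta(T<-z)\le\alpha$, and it satisfies (1.2), with $\bar\sigma$ for $\sigma$, if $T=O_P(1)$ uniformly over $\Theta$. This is Proposition 2.1 of [14]. The next theorem contains their Theorems 3.1, 4.1 and 5.1. Each part is a standard computation.

THEOREM 5.1. (a) *In Example* 1.1 *with normal errors, let $R=\sum_{i\le k}(X_i-\hat\theta_i)^2-k\sigma^2/n$ and $N=n^2$. Then $P_\theta(T\le x)\to\Phi(x)$ as $k\to\infty$, uniformly in $x$, $n$, $\theta$ and $\hat\theta$.*

(b) *In Examples* 1.2 *and* 1.3, *let $N=n(n-1)$ and $R=N^{-1}\sum_{i\ne j}\langle Z_i-\Pi_k\hat\theta,Z_j-\Pi_k\hat\theta\rangle$. Then $\mathrm E_\theta T^2\le1$.*

PROOF. (a) We have $T=\sum_{i=1}^k[q_0(\varepsilon_i^2-1)+q_i\varepsilon_i]$, where $q_0=\sigma^2/(n\tau_\theta)$ and $q_i=2\sigma\delta_i/(\sqrt n\,\tau_\theta)$. By (5.1), $2kq_0^2+\sum_{i=1}^kq_i^2=1$, so $q_0\le(2k)^{-1/2}$. For fixed $\lambda$ and large $k$, Gaussian integration gives

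$$\log\mathrm E_\theta e^{\lambda T}=-k\big[\lambda q_0+\tfrac12\log(1-2\lambda q_0)\big]+\frac{\lambda^2\sum_{i=1}^kq_i^2}{2(1-2\lambda q_0)}=\frac{\lambda^2}{2}\big(1+O(q_0)\big).$$

Hence $T$ is asymptotically standard normal along every sequence of values $(k,n,\theta,\hat\theta)$ with $k\to\infty$. Since $\Phi$ is continuous, the convergence is also uniform in $x$.

(b) With $\zeta_j=Z_j-\Pi_k\theta$,

$$R-\|\delta\|^2=\sum_{j=1}^n\langle\zeta_j,w_j\rangle,\qquad w_j=\frac2n\,\delta+\frac2N\sum_{i<j}\zeta_i .$$

The terms are orthogonal, because $\zeta_j$ is centered and independent of its predecessors. By (4.1), which also gives $\mathrm E_\theta\|\zeta_i\|^2\le k\sigma^2$,

$$\mathrm E_\theta(R-\|\delta\|^2)^2\le\sigma^2\sum_{j=1}^n\mathrm E_\theta\|w_j\|^2\le\sigma^2\sum_{j=1}^n\Big[\frac{4\|\delta\|^2}{n^2}+\frac{4(j-1)k\sigma^2}{N^2}\Big]=\tau_\theta^2 .\qquad\square$$

One may therefore take $z=\Phi^{-1}(1-\alpha)$ in case (a) and $z=\alpha^{-1/2}$ in case (b). For nonnormal errors, Theorem 3.3 of [14] uses the statistic in (a) with $\tau_\theta$ equal to its standard deviation, so that $\mathrm E_\theta T^2\le1$ by definition. This standard deviation is at most $\sqrt{\kappa k}\,\sigma^2/n+2\sigma\|\delta\|/\sqrt n$, and Proposition 5.1 applies with $\gamma=(2\vee\kappa^{1/4})\sigma k^{1/4}/\sqrt n$.

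**6. Lower bounds.** In [14] the optimality of (2.4) is deduced from published minimax rates for testing and estimation. We include a direct proof for the white noise model, so that this claim does not rest on those results. The arguments are classical: the first is the mixture method of Ingster [9], and the second is a Bayesian bound on a hypercube. As usual, the events concerning $\hat C_n$ are assumed measurable. Independent randomization does not affect the proof.

THEOREM 6.1. *In the infinite sequence model with normal errors, let $\Theta=S(\beta,L)$ and $\Theta_1=S(\beta_1,L_1)$, where $\beta_1\ge\beta>0$ and $0<L_1\le L$. If $\hat C_n$ satisfies* (1.1) *and $\Delta_n>0$ is of smaller order than* (2.4), *then*

$$\liminf_{n\to\infty}\,\sup_{\theta\in\Theta_1}P_\theta\big(\operatorname{diam}(\hat C_n)\ge\Delta_n\big)\ge1-2\alpha .$$

PROOF. Let $\pi$ be the uniform distribution on $\{-h,h\}^m\subset\mathbb R^m$, and let $Q=\int P_\theta\,d\pi(\theta)$. The support of $\pi$ lies in $S(\beta,L)$ if $h^2m^{2\beta+1}\le L^2$. We consider the two rates in (2.4) in turn.

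Suppose that $\Delta_n=o(n^{-2\beta/(4\beta+1)})$. Take $m=\lceil n^{2/(4\beta+1)}\rceil$ and $h=\Delta_n/\sqrt m$, so that $\pi(\Theta)=1$ for large $n$. Then

$$\mathrm E_0\Big(\frac{dQ}{dP_0}\Big)^2=\cosh^m\Big(\frac{nh^2}{\sigma^2}\Big)\le\exp\Big(\frac{n^2\Delta_n^4}{2m\sigma^4}\Big)\to1,$$

so $Q-P_0\to0$ in total variation. By honesty, $\hat C_n$ contains a point of norm $\Delta_n$ with probability at least $1-\alpha-o(1)$ under $Q$, and hence under $P_0$. It also contains $0\in\Theta_1$ with $P_0$-probability at least $1-\alpha-o(1)$. The claim follows.

Suppose instead that $\Delta_n=o(n^{-\beta_1/(2\beta_1+1)})$. Take $h=\sigma/\sqrt n$ and $m=\lfloor(L_1/h)^{2/(2\beta_1+1)}\rfloor$, so that $\pi(\Theta_1)=1$ and $\Delta_n=o(h\sqrt m)$. Given $X\sim Q$, draw $\theta$ and $\theta'$ independently from the posterior distribution. By honesty, both lie in $\hat C_n$ with probability at least $1-2\alpha-o(1)$. The events $\{\theta_i\ne\theta_i'\}$, $i\le m$, are independent and have a common probability $p>0$ that does not depend on $n$. Thus $\|\theta-\theta'\|^2/(4mh^2)\to p$ in probability, and $Q(\operatorname{diam}(\hat C_n)\ge\Delta_n)\ge1-2\alpha-o(1)$. Since $Q$ is an average of laws $P_\theta$ with $\theta\in\Theta_1$, the proof is complete. □
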